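\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}

\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Criterion, Classification, and Stability of State Transitions\\
for Vector Kuznetsov--Ma Breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study breather-to-soliton transitions in the $N$-component
Fokas--Lenells system on plane waves with arbitrary intensities $A_j$ and
distinct nonzero wavenumbers $k_j$. A Kuznetsov--Ma breather becomes a
soliton if and only if $\sum_jA_jk_j=2$ and neither of its spatial roots
vanishes. We classify all solutions with stationary intensities and find
that their profiles are arbitrary apart from a fixed total intensity. The
signs of the wavenumbers then decide stability. If all are positive, every
such soliton is nonlinearly stable in exponentially weighted norms, and its
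perturbations relax to a nearby stationary profile. If both signs occur,
unstable solitons exist. In particular, the single- and two-soliton
transition states recently found for opposite wavenumbers are all unstable.
We give their exact growth rate and an exact solution in which they split
into two breathers.
\end{abstract}

\maketitle

\paragraph{Introduction.---}
A Kuznetsov--Ma breather (KMB) is a pulse on a continuous wave whose shape
oscillates periodically as it propagates \cite{Kuznetsov,Ma}. It has been
observed in optical fibers \cite{Kibler}, and in vector media it has several
inequivalent branches \cite{Che}. In some models the oscillation can be
switched off by tuning the background, so that the breather becomes a
soliton \cite{Liu}. Such a state transition yields a lasting pulse only if
the soliton is stable.

The coupled Fokas--Lenells (CFL) system is an integrable model of ultrashort
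vector pulses \cite{Fokas,Lenells,LFZ}, for which breather-to-soliton
conversions were reported in Ref.~\cite{Du}. For two components with
$k_1=-k_2$ and unequal amplitudes, Dong and Wang \cite{DW} showed that
matching the background frequencies turns a KMB into a single- or
two-soliton state of constant total intensity. Yang and Qin \cite{YQ} built
static solitons with any number of humps by repeated Darboux
transformations, in a construction that requires $k_1k_2<0$. Both works
examined persistence by simulation. For equal amplitudes, Wang
\emph{et al.}~\cite{WWLZ} found a transition from Akhmediev breathers to
periodic waves, at which the modulation-instability gain vanishes. These
results leave open which stationary states exist beyond the Darboux
families, and whether the states produced by a transition are stable.

In this Letter, we address both questions for any number of components. We
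prove that frequency matching is the only way in which a KMB can acquire a
permanent shape, at any velocity. We then determine all solutions with
stationary intensities, which form an infinite-dimensional family. Our main
result is that all solitons of this family are stable if and only if all
wavenumbers are positive. For two components this decides the stability of
every frequency-matched KMB. Those of Ref.~\cite{DW} are unstable, whereas
positive wavenumbers give stable transitions that need neither amplitude
imbalance nor an activation threshold.

\paragraph{Model and spectral branches.---}
For $u(x,t)\in\mathbb C^N$ with $N\geq2$ and $\rho=|u|^2$, the reduced CFL
system is
\begin{equation}
\label{eq:cfl}
u_{xt}+u+\tfrac{\ii}{2}\rho u_x+\tfrac{\ii}{2}(u^\dagger u_x)u=0.
\end{equation}
For $N=2$ this is Eq.~(2) of Ref.~\cite{DW}. Our analysis uses the fields
\begin{equation}
\label{eq:nw}
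w=u_t+\tfrac{\ii}{2}\rho u,\qquad n=1-\tfrac{\ii}{2}u_x^\dagger u.
\end{equation}
Equation~\eqref{eq:cfl} reads $u_{xt}+\tfrac{\ii}{2}\rho u_x=-n^*u$, and
differentiation gives
\begin{equation}
\label{eq:ids}
\begin{gathered}
w_x=-nu,\qquad n_t=\tfrac{\ii}{2}(\rho n-u_x^\dagger w),\\
\rho_x=-4\im n=-(|u_x|^2)_t.
\end{gathered}
\end{equation}
The first relation is equivalent to Eq.~\eqref{eq:cfl}.

The background is $u_{j,0}=a_je^{\ii(k_jx+\omega_jt)}$, with $a_j>0$ and
distinct nonzero real $k_j$. Put $A_j=a_j^2$,
$K=\operatorname{diag}(k_j)$, and
\begin{equation}
S=\sum_jA_j,\quad P=\sum_jA_jk_j,\quad
f(\chi)=\sum_j\frac{A_jk_j}{\chi+k_j}.
\end{equation}
Then $\omega_j=(2-P)/(2k_j)-S/2$, so the frequencies coincide exactly when
$P=2$.

A \emph{seed} is a nonzero solution
$\Psi=(\phi,\psi)\in\mathbb C^N\times\mathbb C$ of the Lax pair
\begin{equation}
\label{eq:lax}
\begin{aligned}
\phi_x&=u_x\psi,& L\psi_x&=2\ii\psi+u_x^\dagger\phi,\\
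\phi_t&=\tfrac{\ii}{2}gu,& \psi_t&=\tfrac{\ii}{2}(g+\rho\psi),
\end{aligned}
\end{equation}
where $g=L\psi-u^\dagger\phi$ and $L\notin\mathbb R$. The Darboux
transformation \cite{LFZ,DW} produces the solution
\begin{equation}
\label{eq:dt}
\tilde u=u+\frac{\phi\psi^*}{F},\qquad
F=\frac{L|\psi|^2-|\phi|^2}{L^*-L},
\end{equation}
for which
\begin{equation}
\label{eq:dtn}
\tilde n=-\frac{F}{F^*}\Bigl(n+\frac{\ii g^*\psi_x}{2F^*}\Bigr).
\end{equation}
These formulas are verified for every $N$ at the end of the Letter. Since
$L$ is nonreal, $|F|/|\Psi|^2$ lies between two positive constants, and
$\tilde u$ is regular.

On the background, Eq.~\eqref{eq:lax} has the modes $\Psi_\chi$ with
$\psi=e^{\ii(\chi x+\Omega t)}$ and $\phi_j=u_{j,0}k_j\psi/(\chi+k_j)$,
where
\begin{equation}
\label{eq:curve}
\chi[L-f(\chi)]=2-P,\qquad 2\Omega=S+L-f(\chi).
\end{equation}
Because $L$ is nonreal, a nonzero root $\chi$ is nonreal and its conjugate
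is not a root. A breather is generated by $\Psi_{\chi_a}+c_0\Psi_{\chi_b}$,
with $c_0\neq0$ and $\gamma=\chi_b-\chi_a\neq0$. We label the roots so that
$\chi_a\neq0$. The breather is a KMB when $\gamma=\ii\xi$ with $\xi$ real.

\paragraph{Necessary and sufficient transition condition.---}
\emph{The intensities of a KMB depend only on $x-Vt$, for some $V$, if and
only if}
\begin{equation}
\label{eq:criterion}
P=2\quad\text{and}\quad\chi_a\chi_b\neq0.
\end{equation}
\emph{In that case they are stationary.}

If Eq.~\eqref{eq:criterion} holds, then $\Omega_a=\Omega_b=S/2$, which
proves sufficiency. For necessity we examine the tail of the breather. Write
$\psi=E_a+E_b$ for the two modes, and let
$\mathcal E=E_b/E_a=c_0e^{\ii(\gamma x+\Delta\Omega\,t)}$ with
$\Delta\Omega=\Omega_b-\Omega_a$. Equation~\eqref{eq:curve} is equivalent to
$\chi L=2-\sum_jA_jk_j^2/(\chi+k_j)$. Subtracting its conjugate at
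$\chi_\mu$ from its value at $\chi_\nu$, we find that the coefficients of
$E_\mu^*E_\nu$ in $F$ and in $F\tilde u_j/u_{j,0}$ are
\[
\frac{\chi_\mu^*}{\chi_\nu-\chi_\mu^*}
\quad\text{and}\quad
\frac{\chi_\nu(\chi_\mu^*+k_j)}{(\chi_\nu-\chi_\mu^*)(\chi_\nu+k_j)}.
\]
The exceptional case $\mu=\nu=b$, $\chi_b=0$ affects only terms of order
$|\mathcal E|^2$. Expanding the quotient for small $\mathcal E$ gives
\begin{equation}
\label{eq:tail}
\begin{gathered}
|\tilde u_j|^2=A_j\bigl[1+2\re(\kappa_j\mathcal E)+O(|\mathcal E|^2)\bigr],\\
\kappa_j=\frac{-\gamma^2k_j(\chi_a-\chi_a^*)}
{\chi_a(\chi_b-\chi_a^*)(\chi_a+k_j)(\chi_b+k_j)}\neq0.
\end{gathered}
\end{equation}
For a KMB, $\arg\mathcal E$ is independent of $x$. If
$\re\Delta\Omega\neq0$, the far tail lies above $A_j$ at some times and
below it at others, which is impossible for a translating profile. Hence
$\re\Delta\Omega=0$ is necessary.

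Suppose that $P\neq2$, and write $\chi_\mu=r+\ii y_\mu$ with $r$ and $y_\mu$
real. Since $\Delta\Omega=-\ii\xi(2-P)/(2\chi_a\chi_b)$, we need
$\im(\chi_a\chi_b)=r(y_a+y_b)=0$. The roots are not conjugate, so $r=0$. A
nonzero imaginary root $\ii y$ satisfies
\begin{equation}
\label{eq:ReL}
\re L=\sum_j\frac{A_jk_j^2}{k_j^2+y^2},
\end{equation}
which decreases strictly with $|y|$. Thus $y_b=\pm y_a$, and both signs are
excluded. Finally, if $P=2$ and $\chi_b=0$, then $\chi_a=-\ii\xi$, and
Eq.~\eqref{eq:ReL} gives $2\re\Delta\Omega=\re L-S<0$. This proves
necessity.

\paragraph{Frequency-matched states of arbitrary shape.---}
The stationary states can be classified without any Darboux ansatz.
\emph{Let $u$ be a smooth solution on $\mathbb R^2$ whose intensities
$|u_j|^2$ are independent of $t$, with $|u_j|\to a_j$ and
$u_{j,t}-\ii\omega_ju_j\to0$ as $x\to+\infty$. If $P\neq2$, then $u$ is the
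background up to constant phases. If $P=2$, then}
\begin{equation}
\label{eq:standing}
u=e^{-\ii St/2}v(x),\qquad |v|^2=S,\qquad v^\dagger v'=2\ii.
\end{equation}
\emph{Conversely, every $u$ of this form solves Eq.~\eqref{eq:cfl}.}

The converse holds because Eq.~\eqref{eq:standing} gives $n=w=0$. For the
direct statement, Eq.~\eqref{eq:ids} gives
$|u_x(x,t)|^2=|u_x(x,0)|^2-t\rho'(x)$. This is nonnegative for all real $t$,
so $\rho\equiv S$ and $n$ is real. It follows that
$(|w_j|^2)_x=-n(|u_j|^2)_t=0$, and therefore
\[
|w_j|\equiv a_j|2-P|/(2|k_j|).
\]
For $P=2$ we obtain $w=0$ and then $n=0$, which is
Eq.~\eqref{eq:standing}.

For $P\neq2$, the component $u_j$ has no zero, since a zero would persist in
$t$ and force $w_j=0$ there. Thus $w_j=\ii\varpi_j(x)u_j$, with $\varpi_j$
real and independent of $t$, and
$u_j=u_j(x,0)e^{\ii(\varpi_j-S/2)t}$. The term
$t^2\sum_j|u_j|^2\varpi_j'^2$ in $|u_x|^2$ must vanish. Hence
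$\varpi_j=(2-P)/(2k_j)$ and $|u_j|=a_j$. Now $w_x=-nu$ reads
$u_x=2\ii nKu/(2-P)$. Substitution in Eq.~\eqref{eq:nw} gives $2n=2-P$, so
$u_x=\ii Ku$, as claimed.

From now on $P=2$. We call a solution of the form \eqref{eq:standing} a
\emph{standing soliton} if $v$ is smooth with bounded derivatives,
$|v_j|\to a_j$ at both infinities, and $d=v'-\ii Kv$ satisfies
$|d|+|d'|=O(x^{-2})$. Choose any positive functions $I_j(x)$ with
$\sum_jI_j=S$ and $I_j-A_j$ in the Schwartz class. Then
\begin{equation}
\label{eq:arbitrary}
v_j=\sqrt{I_j}\,e^{\ii(k_jx+\theta)},\qquad
S\theta'=2-\sum_lk_lI_l,
\end{equation}
is a standing soliton with $|u_j|^2=I_j$. The constant total intensity found
in Ref.~\cite{DW} is thus the only constraint on the profiles. The number,
widths, and positions of the humps are free. This resembles the arbitrary
shape of a pulse stored in an atomic dark state \cite{FL}.

On any solution \eqref{eq:standing}, the seeds with $g=0$ are given by
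\begin{equation}
\label{eq:reduced}
L\phi'=v'v^\dagger\phi,\qquad \phi_t=0,\qquad\psi=u^\dagger\phi/L.
\end{equation}
By Eqs.~\eqref{eq:dt} and \eqref{eq:dtn}, such a seed maps $u$ to another
solution of the form \eqref{eq:standing}. On the background these seeds
include all modes with $f(\chi)=L$. Two such modes with different $\im\chi$
give a standing soliton, because one of them dominates exponentially at each
infinity. This covers every KMB that satisfies Eq.~\eqref{eq:criterion}.

\paragraph{Wavenumbers of both signs: instability and fission.---}
For nonreal $L$, none of the $N$ roots of $f(\chi)=L$ is real. For large
$|L|$ they are $\chi\simeq-k_j+A_jk_j/L$. By continuity, the number of roots
with $\im\chi\,\im L<0$ always equals the number of positive $k_j$. If both
signs of $k_j$ occur, every nonreal $L$ therefore has roots with
\begin{equation}
\label{eq:opposite}
\im\chi_a<0<\im\chi_b.
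\end{equation}
\emph{The standing soliton $\tilde u$ generated by such a pair is
nonlinearly unstable, with growth rate}
\begin{equation}
\label{eq:Gamma}
\Gamma=\tfrac12|\im L|.
\end{equation}
\emph{More precisely, there are an exact solution $\hat u$ and $\beta>0$
such that $\hat u-\tilde u$ and its $x$ derivatives are
$O(e^{\Gamma t-\beta|x|})$ as $t\to-\infty$. Its field $\hat n$ has exact
order $e^{\Gamma t}$ in this limit, and at no time does it vanish on a whole
half-line.} Arbitrarily small localized perturbations thus carry $\tilde u$
a fixed distance away from the entire family \eqref{eq:standing}.

First let $\im L<0$. By Eq.~\eqref{eq:opposite}, the seed $\Psi$ of
$\tilde u$ obeys $|\Psi|\geq ce^{\beta|x|}$ for some $c,\beta>0$. On every
solution $u$ of the form \eqref{eq:standing}, the Lax pair also has the
solution
\begin{equation}
\label{eq:zero}
\Psi_0=e^{\ii Lt/2}(u,1),\qquad g=(L-S)e^{\ii Lt/2}.
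\end{equation}
On a two-component plane wave this is the zero branch identified in
Ref.~\cite{DW2}. Let $\hat u$ be generated by $\Psi+\Psi_0$, with
denominator $\hat F$. The correction in Eq.~\eqref{eq:dt} is smooth and
homogeneous of degree zero in the seed, and each $x$ derivative of a seed is
bounded by a multiple of its modulus. Since
$|\Psi_0|/|\Psi|=O(e^{\Gamma t-\beta|x|})$, the stated convergence follows.
Moreover, Eq.~\eqref{eq:dtn} gives
\begin{equation}
|\hat n|=\frac{|L-S|\,|\psi_x|}{2|\hat F|}\,e^{\Gamma t},
\end{equation}
and $\hat F\to F$ as $t\to-\infty$. If $\psi_x$ vanished on a half-line,
then $\psi$ and $\phi-u\psi$ would be constant there, contradicting the
growth of $\Psi$. This settles the case $\im L<0$. The argument works for
any $u$ of the form \eqref{eq:standing} with bounded derivatives, and any
seed with $g=0$ that grows exponentially at both ends.

For $\im L>0$ we use the inversion rule verified below. If a seed with $g=0$
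maps $u$ to $\tilde u$, then
\begin{equation}
\label{eq:inverse}
(\tilde\phi,\tilde\psi)=(\phi/F,\,-\psi/F^*)
\end{equation}
is a seed for $\tilde u$ at $L^*$, again with $g=0$, that maps $\tilde u$
back to $u$. Its modulus is comparable to $1/|\Psi|$, so here it decays at
both ends.

Consider Eq.~\eqref{eq:reduced} at $L$ for the profile $\tilde v$ of
$\tilde u$. After removal of the factor $e^{\ii Kx}$, its coefficient matrix
converges at both infinities, and both limits have the eigenvalues
$\ii\chi$ with $f(\chi)=L$. None of these is imaginary. By the standard
theorem on exponential dichotomies \cite{Coppel}, the solutions decaying
exponentially at $\pm\infty$ form spaces $W_\pm$ whose dimensions count the
roots with $\pm\im\chi>0$. These dimensions add up to $N$. For every
solution $\phi_1$, the quantity
\[
\tilde\phi^\dagger\bigl(1-\tilde v\tilde v^\dagger/L\bigr)\phi_1
\]
is independent of $x$, because its derivative is proportional to
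$(|\tilde v|^2)'$. It is a nonzero linear functional of $\phi_1$, since
$L\neq S$, and it vanishes on $W_++W_-$. Hence $W_+\cap W_-\neq\{0\}$.
Transform $\tilde u$ with a seed in this intersection. By the inversion
rule, $\tilde u$ is recovered from the result by a seed at $L^*$ that grows
exponentially at both ends. Since $\im L^*<0$, the first case applies.

For $\im L<0$, the solution $\hat u$ also shows the outcome of the
instability. Its three modes have sizes $e^{-x\im\chi_a}$,
$e^{-x\im\chi_b}$, and $e^{\Gamma t}$. As $t\to+\infty$ along
$x=V_\mu t+O(1)$, where
\begin{equation}
V_\mu=-\Gamma/\im\chi_\mu,\qquad V_b<0<V_a,
\end{equation}
only $\Psi_{\chi_\mu}$ and $\Psi_0$ survive. On this line their relative
phase rotates at the rate
\[
\frac{L-S}{2}-\chi_\mu V_\mu
=-\chi_\mu\Bigl[V_\mu+\frac12\sum_j\frac{A_j}{\chi_\mu+k_j}\Bigr].
\]
The bracket is nonreal, so the rate is nonzero, and the wave breathes by
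Eq.~\eqref{eq:tail}. Between the two lines $\Psi_0$ dominates, and $\hat u$
approaches the background times the phase factor $(L^*-S)/(L-S)$. The
soliton therefore splits completely into two counterpropagating breathers.
This is a three-mode resonance of the kind known for Manakov breathers
\cite{GR}.

\paragraph{Positive wavenumbers: stability of every profile.---}
Now let all $k_j>0$, and let $v$ be any standing soliton. Fix any
$x_0\in\mathbb R$ and any $\alpha>0$, however small. Following the
weighted-norm approach to solitary waves \cite{PW}, define
\[
\|h\|_s=\|e^{\alpha x}h\|_{H^s(x_0,\infty)},\qquad
u=e^{-\ii St/2}(v+\eta).
\]
\emph{If $\epsilon=\|\eta(0)\|_9$ is sufficiently small,
Eq.~\eqref{eq:cfl} has a unique solution for $x\geq x_0$, $t\geq0$ with
$\eta$ continuously differentiable in $t$ in the norm $\|\cdot\|_9$. It
satisfies}
\begin{equation}
\label{eq:stable}
\begin{gathered}
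\|\eta(t)\|_6\leq C\epsilon,\qquad
\|n\|_0+\|w\|_1\leq C\epsilon(1+t)^{-4},\\
\|\eta(t)-\eta_\infty\|_1\leq C\epsilon(1+t)^{-3},
\end{gathered}
\end{equation}
\emph{where $v+\eta_\infty$ again obeys Eq.~\eqref{eq:standing}.} The
constants depend on $v$, $x_0$, and $\alpha$. The soliton need not be small
or of Darboux type. For $\alpha<\beta$, the unstable solitons above violate
the first bound in the same norms, so the condition on the signs is sharp.

We use Sobolev interpolation and the standard bounds
\[
\begin{gathered}
\|h_1h_2\|_s\leq C(\|h_1\|_1\|h_2\|_s+\|h_1\|_s\|h_2\|_1),\\
\Bigl\|\int_x^\infty h\Bigr\|_{s+1}\leq C\|h\|_s,\qquad
\sup_{x\geq x_0}|h|^2\leq C\|h\|_0\|h\|_1.
\end{gathered}
\]
In this class $w=\int_x^\infty nu$ and $\rho-S=4\int_x^\infty\im n$, and
Eq.~\eqref{eq:cfl} becomes
\begin{equation}
\label{eq:eta}
\eta_t=\int_x^\infty n(v+\eta)-\tfrac{\ii}{2}(\rho-S)(v+\eta),
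\end{equation}
with $n=-\tfrac{\ii}{2}(\eta_x^\dagger v+v'^\dagger\eta+\eta_x^\dagger\eta)$.
The right side is a bounded polynomial map in the norm $\|\cdot\|_9$. A
unique solution therefore exists as long as $\|\eta\|_9$ stays finite.

The key step is a monotone energy. Set $y=-\ii u_x+\ii\rho_xu/(2\rho)$, so
that $u^\dagger y=2-2\re n$ is positive near $v$. Define
\begin{equation}
\label{eq:H}
\mathsf H=K-\frac{Kuu^\dagger K}{u^\dagger Ku}
+\frac{yy^\dagger}{u^\dagger y},
\end{equation}
which is the BFGS update of $K$ used in optimization \cite{NW}. This
Hermitian matrix satisfies $\mathsf Hu=y$. It is positive definite. Indeed,
since $K>0$, the first two terms give a nonnegative form that vanishes only
along $u$, where the last term is positive.

Moreover, $\mathsf H=K$ whenever $y=Ku$. On the soliton $y-Ku$ has modulus
$|d|$, so near it $|\mathsf H_x|\leq C(1+x^2)^{-1}+C\|\eta\|_3$. Take
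$b=\exp(2\alpha x+\lambda\arctan x)$. For large $\lambda$ and small
$\delta$, the bound $\|\eta\|_3\leq\delta$ then implies
\[
\rho\geq S/2,\qquad \mathsf H\geq c,\qquad (b\mathsf H)_x\geq cb,
\]
with $c>0$. Substituting $u_x=\ii\mathsf Hu+\rho_xu/(2\rho)$ in
Eq.~\eqref{eq:ids} gives
\begin{equation}
\label{eq:local}
(|n|^2)_t=\re(w_x^\dagger\mathsf Hw)
+\frac{\rho_x}{2\rho}\im(n^*u^\dagger w).
\end{equation}
Let $J=\int_{x_0}^\infty b|n|^2dx$, which is comparable to $\|n\|_0^2$. We
integrate the first term by parts. The boundary term
$-\tfrac12bw^\dagger\mathsf Hw$ at $x_0$ is nonpositive. Using
$|\rho_x|\leq4|n|$ and $\sup|w|\leq C\|n\|_0$, we obtain
\begin{equation}
\label{eq:J}
\dot J\leq-c\|w\|_0^2+C\|n\|_0J.
\end{equation}
The flux of $|n|^2$ is thus directed to the left across every profile.

The dissipation in Eq.~\eqref{eq:J} is one derivative weaker than $J$, so we
also control a high norm. Let $M=\Theta\epsilon\leq1$, with $\Theta\geq1$ to
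be chosen, and suppose that on $[0,T]$
\begin{equation}
\label{eq:boot}
\|n\|_8\leq M,\quad \|\eta\|_3\leq\delta,\quad
\int_0^T\|n\|_1dt\leq1.
\end{equation}
The constants below do not depend on $\Theta$, $\epsilon$, or $T$. From
$w_x=-nu$ and interpolation,
\[
\|n\|_0^2\leq C\|w\|_0\|w\|_2\leq C\|w\|_0\|n\|_0^{7/8}M^{1/8}.
\]
Hence $J_1=J\exp(-C\int_0^t\|n\|_0)$, which is comparable to $J$, obeys
$\dot J_1\leq-cM^{-1/4}J_1^{9/8}$. We integrate from
$J_1(0)\leq C\epsilon^2$ and interpolate with $\|n\|_8\leq M$. With
$\tau=\Theta^{1/4}+t$, this gives
\begin{equation}
\label{eq:decay}
\|n\|_s\leq CM\tau^{-(8-s)/2},\qquad0\leq s\leq8.
\end{equation}
Equation~\eqref{eq:eta} yields
$\|\eta_t\|_{s+1}\leq C\|n\|_s+C\|n\|_1\|\eta\|_{s+1}$. Gronwall's
inequality with $s=5$ and $s=8$ then shows that
\begin{equation}
\label{eq:etabounds}
\|\eta\|_6\leq CM,\qquad\|\eta\|_9\leq C\tau.
\end{equation}

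It remains to improve the first bound in Eq.~\eqref{eq:boot}. By
Eqs.~\eqref{eq:nw} and \eqref{eq:ids},
\[
\begin{gathered}
n_{xt}=\tfrac{\ii}{2}\rho n_x+n+(n^*-2n)n-\tfrac{\ii}{2}u_{xx}^\dagger w,\\
\tfrac{\ii}{2}u_{xx}^\dagger u=-n_x-\tfrac{\ii}{2}|u_x|^2.
\end{gathered}
\]
Seven more $x$ derivatives give, with $n^{(j)}=\partial_x^jn$,
\begin{equation}
\label{eq:top}
n^{(8)}_t=\tfrac{\ii}{2}\rho n^{(8)}+n^{(7)}
-\tfrac{\ii}{2}|u_x|^2n^{(6)}+\mathcal R.
\end{equation}
The remainder $\mathcal R$ has three kinds of terms, which we estimate in
the norm $\|\cdot\|_0$.

(i) Products $n^{(j)}n^{(l)}$ with $j+l=7$, possibly with a conjugated
factor, are bounded by $C\|n\|_4\|n\|_7$.

(ii) Terms $u^{(m)\dagger}u^{(l)}n^{(j)}$ with $m+l+j=8$ and $j\leq5$ are
bounded by $C\|n\|_5$ if $m,l\leq5$. Otherwise the two remaining indices are
at most $2$, and the bound is $C(1+\|\eta\|_9)\|n\|_3$.

(iii) The term $u^{(9)\dagger}w$ is bounded by $C(1+\|\eta\|_9)\|n\|_0$.

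Equations~\eqref{eq:decay} and \eqref{eq:etabounds} therefore give
$\|\mathcal R\|_0\leq CM\tau^{-3/2}$.

Multiply Eq.~\eqref{eq:top} by $e^{2\alpha x}n^{(8)*}$, integrate, and take
the real part. The first term drops out. The second contributes at most
$-\tfrac12e^{2\alpha x_0}|n^{(7)}(x_0)|^2$. In the third we integrate by
parts once. The resulting multiple of $|n^{(7)}|^2$ is imaginary and drops
out, and the other interior term is at most $C\|n\|_6\|n\|_7$. The boundary
term is at most $C|n^{(7)}n^{(6)}|(x_0)$. Combined with the negative
contribution above, it leaves $C|n^{(6)}(x_0)|^2\leq C\|n\|_6\|n\|_7$. Thus
\[
\frac{d}{dt}\|n^{(8)}\|_0^2\leq CM^2\tau^{-3/2}.
\]
Integrating and adding $\|n\|_0^2\leq C\epsilon^2$, we find
\[
\|n\|_8^2\leq C(\Theta^{-2}+\Theta^{-1/8})M^2.
\]

Fix $\Theta$ so large that the right side is at most $M^2/4$, and then take
$\epsilon$ small. By Eqs.~\eqref{eq:decay} and \eqref{eq:etabounds}, all
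three bounds in Eq.~\eqref{eq:boot} improve by a factor of two. They hold
strictly at $t=0$, and $\|\eta\|_9$ cannot blow up, so by continuity they
hold for all $t\geq0$. This proves the first line of Eq.~\eqref{eq:stable}.
The second follows from $\|\eta_t\|_1\leq C\|n\|_0$. The limit has $n=0$ and
hence $\rho=S$, which completes the proof.

At the linear level no exponential weight is needed. The first variations of
$n$ and $w$ obey the first line of Eq.~\eqref{eq:ids} with $u$ equal to the
soliton, so Eq.~\eqref{eq:local} holds without its last term. With
$\alpha=0$ we still have $(b\mathsf H)_x\geq0$. Every linearized solution
with $n\in L^2(\mathbb R)$ and $w\in H^1(\mathbb R)$ therefore satisfies
$\|n(t)\|_{L^2}\leq e^{\pi\lambda/2}\|n(0)\|_{L^2}$ on the whole line.

The symmetry $u(x,t)\mapsto u^*(-x,-t)$ preserves the background and
conjugates $L$ and $\chi$. Both the stability and the instability results
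thus hold for decreasing $t$ as well, with the half-line reflected.

\paragraph{Two components: growth rate and stable transitions.---}
For $N=2$, put $q=-Sk_1k_2/2$ and $\sigma=2q+k_1+k_2$. The equation
$f(\chi)=L$ becomes
\[
\begin{gathered}
(\chi-q)^2+(\sigma-2/L)(\chi-q)+D=0,\\
D=(q+k_1)(q+k_2)=-\tfrac14A_1A_2k_1k_2(k_1-k_2)^2.
\end{gathered}
\]
The KMB condition gives $2/L=\sigma\pm\ii\sqrt{\xi^2-4D}$, so the transition
occurs exactly for $\xi^2>4D$.

If $k_1k_2<0$, the two roots lie in opposite half-planes, and every
transition soliton is unstable. Since $\sigma^2-4D=(k_1-k_2)^2$,
Eq.~\eqref{eq:Gamma} becomes
\begin{equation}
\label{eq:rate}
\Gamma=\frac{\sqrt{\xi^2-4D}}{\xi^2+(k_1-k_2)^2}.
\end{equation}
For $k_1=-k_2$, the quantity $2\sqrt D$ is the activation threshold
$\xi_{\min}$ of Ref.~\cite{DW}. The single- and two-soliton states in
Eq.~(8) of that work have $\im L<0$, so they admit the fission described
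above. For its parameters $A_1=5$, $A_2=1$, $k_1=1/2$, the rate is
$\sqrt{\xi^2-5/4}/(\xi^2+1)$, with maximum $1/3$ at $\xi^2=7/2$. The
simulation shown there uses $\xi=1.1181$, just above threshold, where the
growth is slow: $\Gamma\simeq0.0054$.

If $k_1k_2>0$, both wavenumbers are positive because $P=2$. Then $D<0$, the
transition occurs for every $\xi\neq0$, and every resulting soliton is
stable. An example with equal amplitudes is
\[
\begin{gathered}
A_1=A_2=1,\qquad(k_1,k_2)=(\tfrac32,\tfrac12),\\
\chi_a=\frac{-3+\ii}{4},\quad\chi_b=\frac{-3+3\ii}{4},\quad
L=\frac{4-8\ii}{5}.
\end{gathered}
\]

\paragraph{Verification of the Darboux formulas.---}
The definition of $F$ and Eq.~\eqref{eq:lax} give
\[
\begin{gathered}
F+F^*=-|\psi|^2,\qquad LF^*+L^*F=-|\phi|^2,\\
F_x=-\psi\psi_x^*,\quad F_t=-\tfrac{\ii}{2}g\psi^*,\quad g_x=2\ii n^*\psi.
\end{gathered}
\]
With $Y=u_x+\phi\psi_x^*/F$, these identities imply
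\[
\begin{gathered}
\tilde u_x=-(F^*/F)Y,\qquad
\tilde\rho=\rho+2\ii\,\partial_t\ln(F^*/F),\\
\tilde u^\dagger Y=u^\dagger u_x-g\psi_x^*/F+2\ii|\psi|^2/F^*.
\end{gathered}
\]
The first and third relations give Eq.~\eqref{eq:dtn}. Let
$\mathcal D=\partial_t+\ii\rho/2$. We have $\mathcal Du_x=-n^*u$,
$\mathcal D\psi_x^*=-n^*\psi^*$, and $(\phi/F)_t=\ii g\tilde u/(2F)$. Hence
$\mathcal DY=-[n^*-\ii g\psi_x^*/(2F)]\tilde u$, and
\[
(\partial_t+\ii\tilde\rho/2)\tilde u_x
=-(F^*/F)\mathcal DY=-\tilde n^*\tilde u.
\]
This is Eq.~\eqref{eq:cfl} for $\tilde u$.

For the inversion rule, let $u$ have the form \eqref{eq:standing} and let
$g=0$. The pair \eqref{eq:inverse} then satisfies $\tilde\phi_t=0$,
$\tilde\phi_x=\psi Y/F=\tilde u_x\tilde\psi$, and
$\tilde u^\dagger\tilde\phi=L^*\tilde\psi$. This is Eq.~\eqref{eq:reduced}
for $\tilde u$ at $L^*$. Its Darboux denominator is $1/F$, so it produces
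$\tilde u-\phi\psi^*/F=u$.

\paragraph{Conclusion.---}
In the $N$-component CFL system, a KMB acquires a permanent shape exactly
under condition \eqref{eq:criterion}. The resulting solitons belong to a
family with arbitrary intensity profiles of fixed sum. The whole family is
stable if and only if all wavenumbers are positive. For two components,
wavenumbers of opposite sign make every transition soliton unstable at the
rate \eqref{eq:rate}, and positive wavenumbers make every one stable. The
nonlinear stability result holds on each half-line $x\geq x_0$ and does not
control the radiation that escapes to $x=-\infty$. We have not treated the
singular limits at real $L$. In particular, the stability of the
real-spectrum solitons of Refs.~\cite{DW,YQ} is not decided here.

\end{document}
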